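\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,bm,enumitem,tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Expl}[Thm]{Example}
\newtheorem*{Claim}{Claim}

\newcommand{\TSp}{T_0\text{-}\mathbf{ModSp}}
\newcommand{\ASp}{\mathbb{A}\text{-}\mathbf{ModSp}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Spec}{Spec}

\title{\Large Spectra and Limits of Modelled Spaces without Localizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spatial Coste context specifies a kind of algebra, together with notions of local algebra and of admissible homomorphism.
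Aratake proved that, in every such context, relative spectra exist and the category of locally modelled spaces is complete and cocomplete.
Earlier existence proofs for spectra, including the one by the adjoint functor theorem due to Jurka, Perutka and Vok\v{r}\'{\i}nek, rest on a theory of localizations of models.
We give a short proof of Aratake's theorems that needs no such theory.
A single pushout shows that a functor on locally modelled spaces is representable if it sends colimits to limits and satisfies a size condition on one-point spaces.
For spectra, relative spectra and limits alike, the size condition follows from the L\"owenheim--Skolem theorem.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The Zariski spectrum of a commutative ring $A$ is determined by a universal property: morphisms of locally ringed spaces $Z\to\Spec(A)$ correspond naturally to homomorphisms $A\to\Gamma(Z)$.
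One can ask for a space with the analogous property when local rings are replaced by domains or fields, or rings by distributive lattices.
Following work of Hakim \cite{Hak} and Cole \cite{Cole} on toposes, Coste \cite{Coste} gave a logical framework for this question.
Its data are a theory $T_0$ of algebras, a theory $T$ of local algebras, and a set $\Lambda$ of pairs of formulas which defines the admissible homomorphisms.
A categorical framework is due to Diers \cite{Diers}, and Osmond \cite{Osm} extended it from algebras to modelled spaces.
For ringed spaces, Gillam \cite{Gillam} constructed relative spectra and limits of locally ringed spaces.

Aratake \cite{Ara} obtained the corresponding results for every spatial Coste context $(T_0,T,\Lambda)$.
Let $\TSp$ be the category of spaces with a sheaf of $T_0$-models.
Let $\ASp$ be its subcategory in which the stalks are $T$-models and the maps between stalks are admissible.
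He proved the following statements \cite[Theorems 3.1, 4.1, 5.3]{Ara}, and we give a new proof of them under the same hypotheses.
\begin{itemize}
\item $\ASp$ has all small colimits (Theorem \ref{thm:colimits}).
\item For every $X\in\ASp$, the forgetful functor
\[ \ASp/X\longrightarrow\TSp/X \]
has a right adjoint, the relative spectrum. So does the inclusion $\ASp\to\TSp$, which yields Coste's adjunction $\Gamma\dashv\Spec$ (Theorem \ref{thm:spectra}).
\item $\ASp$ has all small limits (Theorem \ref{thm:limits}).
\end{itemize}

The substantial part is the existence of spectra and limits.
Aratake builds the spectrum from ideals in semilattices of finite localizations.
He then defines a topology and a sheaf, computes the stalks, and verifies the universal property.
For limits he also has to construct limits in $\TSp$.

A shorter route to the non-relative spectrum, and the work closest to ours, is that of Jurka, Perutka and Vok\v{r}\'{\i}nek \cite[Theorem 2.2 and \S4]{JPV}, who allow more general categories of algebras.
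They construct colimits and apply the adjoint functor theorem.
To find a solution set, they factor a morphism $f^*\OO_Y\to\OO_Z$ by the small object argument in presheaves and sheafify the result.
They then identify those points of $Z$ at which the resulting localizations are isomorphic.
This uses the facts that localizations are epimorphisms and that a model has only a set of them up to isomorphism.

We keep their strategy, including the idea of gluing along a discrete space, but dispense with the factorization altogether.
At each point of $Z$ we choose \textit{any} sufficiently large elementary substructure of the stalk, of bounded cardinality.
The choices need not be canonical or related to each other, since they are only used to map a discrete space to one fixed discrete space.
The pushout along this map bounds the number of points and the number of sections at the same time.
Thus the proof uses no localizations, factorization systems, sheafification, inverse image sheaves, or colimits of models other than stalks.
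It also treats spectra, relative spectra and limits in one stroke, with no preliminary construction of limits in $\TSp$.

The colimit argument is not new. It goes back to \cite[Chap.~I, Proposition 1.6]{DG} for locally ringed spaces and appears in \cite[\S3]{Ara} and \cite[\S4.2]{JPV}; we include it in full.
Bounding an object by exhibiting it as a quotient of a fixed coproduct is the idea behind Freyd's special adjoint functor theorem \cite[\S V.8]{Mac}.
The use of L\"owenheim--Skolem arguments for solution sets is familiar from accessible categories \cite{AR}.

After fixing definitions in \S\ref{sec:review}, we treat colimits in \S\ref{sec:colimits}.
The new argument occupies \S\ref{sec:spectra}, and completeness is read off in \S\ref{sec:limits}.
Apart from elementary facts on models and sheaves, we quote only the downward L\"owenheim--Skolem theorem and Freyd's criterion for a terminal object.
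We do not reprove the further results of \cite[\S2]{Ara} on the structure of spectra, such as the spectrality of their topology.

\paragraph{Notations and conventions}
Boldface letters stand for finite tuples, and $|N|$ is the cardinality of $N$.
The language $\mathcal L$ is finitary and single-sorted, and structures may be empty.
References to \cite{Ara} and \cite{JPV} follow the numbering on arXiv.

\section{Review of Coste's Framework}\label{sec:review}

\subsection{Spatial Coste Contexts}

A \textbf{Horn formula} is a finite conjunction of atomic formulas.
A theory is \textbf{cartesian} if its axioms are sequents between formulas built from atomic ones by finite conjunctions and provably unique existential quantifiers.
All we need to know about such a theory is that its models are closed under small limits and filtered colimits of $\mathcal L$-structures \cite[Chapters D1, D2]{Joh}.
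These are formed on the underlying sets, and a Horn formula $\chi$ behaves in them as follows.
\begin{enumerate}[label=(H\arabic*)]
\item A tuple in a limit satisfies $\chi$ if and only if all its components do.
\item A tuple in a filtered colimit, represented at some stage, satisfies $\chi$ if and only if its representative satisfies $\chi$ at some later stage.
\end{enumerate}

\begin{Def}
A \textbf{spatial Coste context} $(T_0,T,\Lambda)$ consists of
\begin{itemize}
\item a cartesian theory $T_0$;
\item a set $\Lambda$ of pairs $(\varphi(\bm u),\psi(\bm u,\bm v))$ of Horn formulas such that $T_0$ entails
\[ \psi(\bm u,\bm v)\vdash\varphi(\bm u)\qquad\text{and}\qquad \psi(\bm u,\bm v)\land\psi(\bm u,\bm v')\vdash \bm v=\bm v'; \]
\item a coherent theory $T$ consisting of $T_0$ and further axioms
\[ \varphi(\bm u)\vdash\bigvee_{i=1}^n\exists\bm v_i\,\psi_i(\bm u,\bm v_i),\qquad (\varphi,\psi_i)\in\Lambda, \]
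where $n=0$ is allowed.
\end{itemize}
The uniqueness of the witness $\bm v$ is called \textbf{spatiality}.
\end{Def}

We fix such a context for the rest of the paper.

\begin{Def}
A homomorphism $\alpha\colon A\to B$ of $T_0$-models is \textbf{admissible} if, for all $(\varphi,\psi)\in\Lambda$ and all $\bm a$ with $A\models\varphi(\bm a)$,
\[ B\models\exists\bm v\,\psi(\alpha\bm a,\bm v)\quad\Longrightarrow\quad A\models\exists\bm v\,\psi(\bm a,\bm v). \]
\end{Def}

The converse implication holds for every homomorphism.
The usual definition asks that each witness in $B$ be the image of a unique witness in $A$.
By spatiality, this is the same condition.

\begin{Expl}\label{expl:rings}
Let $T_0$ be the theory of commutative rings.
Local rings arise from $\Lambda=\{(u=u,\ uv=1),\ (u=u,\ (1-u)v=1)\}$, and then the admissible homomorphisms are those reflecting units.
Fields arise from $\Lambda=\{(u=u,\ u=0),\ (u=u,\ uv=1)\}$, and then all homomorphisms between fields are admissible.
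\end{Expl}

\begin{Lem}\label{lem:adm}
Let $A\xrightarrow{\alpha}B\xrightarrow{\beta}C$ be homomorphisms of $T_0$-models.
\begin{enumerate}[label=(\arabic*)]
\item If $\alpha$ and $\beta$ are admissible, so is $\beta\alpha$. If $\beta\alpha$ is admissible, so is $\alpha$.
\item If $\alpha$ is admissible and $B\models T$, then $A\models T$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $(\varphi,\psi)\in\Lambda$ and $A\models\varphi(\bm a)$, so that $B\models\varphi(\alpha\bm a)$.
In the first case, a witness for $\beta\alpha\bm a$ gives one for $\alpha\bm a$ and then one for $\bm a$.
In the second, a witness for $\alpha\bm a$ maps to one for $\beta\alpha\bm a$, which gives one for $\bm a$.

(2) If $\bm a$ satisfies the premise of an additional axiom of $T$, then so does $\alpha\bm a$.
Hence some disjunct holds for $\alpha\bm a$, and by admissibility it holds for $\bm a$.
\end{proof}

The downward L\"owenheim--Skolem theorem \cite[\S3.1]{Hod} says the following: if $\kappa\geq|\mathcal L|$ is an infinite cardinal, then every subset of cardinality at most $\kappa$ of an $\mathcal L$-structure lies in an elementary substructure of cardinality at most $\kappa$.
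We use it in this form.

\begin{Lem}\label{lem:LS}
Let $\kappa\geq|\mathcal L|$ be infinite, $B\models T$, and $N\subseteq B$ with $|N|\leq\kappa$.
Then $N$ lies in a substructure $B'\subseteq B$ such that $|B'|\leq\kappa$, $B'\models T$, and the inclusion is admissible.
\end{Lem}
\begin{proof}
An elementary substructure satisfies $T$, and its inclusion reflects all formulas, in particular $\exists\bm v\,\psi$.
\end{proof}

\subsection{Categories of Modelled Spaces}

\begin{Def}
A \textbf{$T_0$-modelled space} is a topological space $X$ with a sheaf $\OO_X$ taking values in the category of $T_0$-models.
A morphism $f\colon X\to Y$ is a continuous map with a morphism $f^\sharp\colon\OO_Y\to f_*\OO_X$ of such sheaves.
These form the category $\TSp$.

We call $X$ \textbf{$T$-modelled} if every stalk $\OO_{X,x}$ is a $T$-model.
We call $f$ \textbf{admissible} if every induced homomorphism $f^\flat_x\colon\OO_{Y,fx}\to\OO_{X,x}$ is admissible.
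The $T$-modelled spaces and admissible morphisms form the category $\ASp$.
\end{Def}

In \cite{Ara} the last two notions are phrased in terms of sheaves rather than stalks, with the same result.
Indeed, a coherent sequent holds in a sheaf exactly when it holds in all stalks \cite[Corollary D1.2.14]{Joh}.
Admissibility says that certain squares of solution sets are pullbacks, and for sheaves this can be tested either on sections or on stalks.

We write $(*,B)$ for the one-point space whose model of global sections is $B$.
A morphism $(*,B)\to Y$ amounts to a point $y\in Y$ and a homomorphism $\OO_{Y,y}\to B$.
A morphism $Y\to(*,B)$ amounts to a homomorphism $B\to\Gamma(Y):=\OO_Y(Y)$.

Let $(\varphi,\psi)\in\Lambda$, and let $\bm s\in\OO_X(U)$ satisfy $\varphi$. Put
\[ D_\psi(\bm s):=\{\,x\in U\ ;\ \OO_{X,x}\models\exists\bm v\,\psi(\bm s_x,\bm v)\,\}. \]

\begin{Lem}\label{lem:witness}
The set $V=D_\psi(\bm s)$ is open, and there is a unique $\bm t\in\OO_X(V)$ satisfying $\psi(\bm s|_V,\bm t)$.
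If $f\colon X'\to X$ is admissible, then $f^{-1}V=D_\psi(f^\sharp\bm s)$.
\end{Lem}
\begin{proof}
By (H2), each point of $V$ has an open neighbourhood in $U$ over which $\bm s$ has a witness, and this neighbourhood lies in $V$.
By spatiality these witnesses agree on overlaps, so they glue to a tuple $\bm t\in\OO_X(V)$.
It is a witness by (H1) and the sheaf condition, and it is unique by spatiality.
The last assertion is the definition of admissibility, applied to each $f^\flat_{x'}$.
\end{proof}

\section{Colimits of Modelled Spaces}\label{sec:colimits}

Consider a small diagram in $\TSp$, with objects $X_j$ and arrows $X_e\colon X_j\to X_k$ for $e\colon j\to k$.
Let $X$ be the colimit of the underlying topological spaces, with its jointly surjective coprojections $p_j$.
For $W\subseteq X$ open, put
\begin{equation}\label{eq:sections}
\OO_X(W):=\varprojlim_j\OO_{X_j}(p_j^{-1}W).
\end{equation}
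This is a limit of sheaves of $T_0$-models, hence is such a sheaf, and its projections make each $p_j$ a morphism.
Given a cocone $(g_j\colon X_j\to Y)$, there is a unique continuous map $g$ with $gp_j=g_j$, and by \eqref{eq:sections} the $g_j^\sharp$ assemble uniquely into $g^\sharp$.
Thus $X$ is the colimit in $\TSp$.

\begin{Thm}\label{thm:colimits}
Suppose that the diagram lies in $\ASp$.
\begin{enumerate}[label=(\arabic*)]
\item Every $p_j$ is admissible, and $X$ is $T$-modelled.
\item A morphism $g\colon X\to Y$ in $\TSp$ is admissible if and only if every $gp_j$ is admissible.
\end{enumerate}
Consequently, $\ASp$ has all small colimits, computed as in $\TSp$.
\end{Thm}
\begin{proof}
(1) Let $y\in X_i$ and $x=p_i(y)$.
Let $(\varphi,\psi)\in\Lambda$, and let $\bm a\in\OO_{X,x}$ be a tuple which satisfies $\varphi$ and whose image in $\OO_{X_i,y}$ has a witness for $\psi$.
By (H2), $\bm a$ is the germ of some $\bm s=(\bm s_j)_j\in\OO_X(W)$ satisfying $\varphi$.
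Put $V_j:=D_\psi(\bm s_j)\subseteq p_j^{-1}W$, so that $y\in V_i$.

By Lemma \ref{lem:witness}, the $V_j$ are open and $X_e^{-1}V_k=V_j$ for all $e\colon j\to k$.
Their characteristic functions therefore form a cocone to the Sierpi\'nski space.
Hence there is an open $V\subseteq X$ with $p_j^{-1}V=V_j$ for all $j$, and we have $x\in V\subseteq W$.

Let $\bm t_j\in\OO_{X_j}(V_j)$ be the witness for $\bm s_j$ given by Lemma \ref{lem:witness}.
Uniqueness forces $X_e^\sharp\bm t_k=\bm t_j$, so $\bm t=(\bm t_j)_j$ lies in $\OO_X(V)$.
It satisfies $\psi(\bm s|_V,\bm t)$ by (H1), and its germ at $x$ is a witness for $\bm a$.
Thus $p_i$ is admissible.
Every point of $X$ has the form $p_i(y)$, so $X$ is $T$-modelled by Lemma \ref{lem:adm}(2).

(2) For each $x\in X$, write $x=p_i(y)$ and apply Lemma \ref{lem:adm}(1) to the homomorphisms $\OO_{Y,gx}\to\OO_{X,x}\to\OO_{X_i,y}$.
This proves the ``if'' part. The converse holds because admissible morphisms compose.
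\end{proof}

\section{Spectra of Modelled Spaces}\label{sec:spectra}

We now come to the existence of spectra.

\begin{Thm}\label{thm:spectra}
For every $T$-modelled space $X$, the forgetful functor
\[ \ASp/X\to\TSp/X \]
has a right adjoint. So do the inclusion $\ASp\to\TSp$ and the global section functor $\Gamma\colon\ASp\to T_0\text{-}\mathbf{Mod}^{\op}$.
\end{Thm}

Each assertion says that certain functors on $\ASp$ are representable, so we first characterize the representable functors.

\paragraph{A representability criterion}
We use Freyd's theorem, in the form dual to \cite[\S V.6, Theorem 1]{Mac}: a locally small category with all small colimits has a terminal object, provided there is a set of objects such that every object admits a morphism to one of them.

\begin{Prop}\label{prop:rep}
A functor $F\colon\ASp^{\op}\to\mathbf{Set}$ is representable if and only if it satisfies the following two conditions.
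\begin{enumerate}[label=(\roman*)]
\item It sends small colimits in $\ASp$ to limits.
\item There is an infinite cardinal $\kappa$ with this property: for every $T$-model $B$, each element of $F(*,B)$ is in the image of the map $F(*,B')\to F(*,B)$ induced by some admissible homomorphism $B'\to B$ of $T$-models with $|B'|\leq\kappa$.
\end{enumerate}
\end{Prop}
\begin{proof}
If $F$ is represented by $S$, then (i) is clear, and in (ii) we can take $B'$ to be a stalk of $S$.

Conversely, assume (i) and (ii).
Let $\mathcal E$ be the category of elements of $F$.
Its objects are pairs $(Z,\xi)$ with $\xi\in F(Z)$, and a morphism $(Z,\xi)\to(Z',\xi')$ is an admissible $f\colon Z\to Z'$ with $F(f)(\xi')=\xi$.
We must show that $\mathcal E$ has a terminal object.
It is locally small, and by (i) and Theorem \ref{thm:colimits} it has all small colimits, computed on the underlying modelled spaces.
So it suffices to find a set of objects as in Freyd's theorem.
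We suppress the elements $\xi$ from the notation.

Let $K$ be the set of those objects $(*,B)$ of $\mathcal E$ for which the underlying set of $B$ is a subset of $\kappa$, and let $G$ be their coproduct in $\mathcal E$.
The space $G$ has $|K|$ points, and by \eqref{eq:sections} it has at most $\kappa^{|K|}$ sections over each open set.
Condition (ii) implies that every one-point object of $\mathcal E$ admits a morphism to $G$.

Now let $Z$ be any object of $\mathcal E$.
For $z\in Z$, put $Z_z:=(*,\OO_{Z,z})$.
The canonical morphism $Z_z\to Z$ is admissible, and pulling back the element of $F(Z)$ makes it a morphism of $\mathcal E$.
Choose a morphism $Z_z\to G$ for each $z$, and form the following pushout in $\mathcal E$:
\[
\begin{tikzcd}
\coprod_{z\in Z}Z_z \arrow[r]\arrow[d] & G\arrow[d,"q"]\\
Z\arrow[r,"p"] & Z'.
\end{tikzcd}
\]

\begin{Claim}
The map $q$ is surjective, and $q^\sharp\colon\OO_{Z'}(W)\to\OO_G(q^{-1}W)$ is injective for every open $W\subseteq Z'$.
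\end{Claim}

Indeed, $p$ and $q$ are jointly surjective, and each composite $Z_z\to Z\to Z'$ factors through $q$.
So $q$ is surjective.
The same factorization shows that, for $s\in\OO_{Z'}(W)$ and $z\in p^{-1}W$, the germ of $p^\sharp s$ at $z$ is determined by $q^\sharp s$.
Hence $q^\sharp s$ determines $p^\sharp s$.
By \eqref{eq:sections}, $p^\sharp s$ and $q^\sharp s$ together determine $s$, and the claim follows.

Thus $Z$ admits a morphism to an object $Z'$ with at most $|K|$ points and at most $\kappa^{|K|}$ sections over each open set.
These bounds do not depend on $Z$.
Up to isomorphism there is only a set of modelled spaces within these bounds, and $F$ assigns a set of elements to each of them.
This is the required set of objects.
\end{proof}

\paragraph{Partly admissible cones}
Let $D\colon\mathcal I\to\TSp$, $i\mapsto Y_i$, be a small diagram, and let $J$ be a set of objects of $\mathcal I$.
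For $Z\in\ASp$, let $F_{D,J}(Z)$ be the set of cones $(h_i\colon Z\to Y_i)_i$ over $D$ in $\TSp$ such that $h_j$ is admissible for all $j\in J$.
Precomposition makes $F_{D,J}$ a functor $\ASp^{\op}\to\mathbf{Set}$.

\begin{Prop}\label{prop:cones}
The functor $F_{D,J}$ is representable.
\end{Prop}
\begin{proof}
We check the conditions of Proposition \ref{prop:rep}.
A colimit in $\ASp$ is also a colimit in $\TSp$, so a cone with the colimit as vertex is the same as a compatible family of cones with the terms as vertices.
By Theorem \ref{thm:colimits}(2), admissibility of a leg can be checked on these terms.
This proves (i).

For (ii), take an infinite $\kappa\geq|\mathcal L|$ which bounds the cardinality of the disjoint union of all the stalks of all the $Y_i$.
An element of $F_{D,J}(*,B)$ consists of points $y_i\in Y_i$ and homomorphisms $\beta_i\colon\OO_{Y_i,y_i}\to B$ such that $\beta_j$ is admissible for $j\in J$ and
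\[ D(e)(y_i)=y_{i'},\qquad \beta_i\circ D(e)^\flat_{y_i}=\beta_{i'}\qquad\text{for all } e\colon i\to i'. \]
Apply Lemma \ref{lem:LS} to the union of the images of the $\beta_i$.
We obtain a substructure $B'\models T$ with $|B'|\leq\kappa$ whose inclusion in $B$ is admissible.
The $\beta_i$ can be regarded as homomorphisms into $B'$, and as such they satisfy the same equations.
For $j\in J$ they remain admissible, by Lemma \ref{lem:adm}(1).
So the given element comes from $F_{D,J}(*,B')$.
\end{proof}

\paragraph{The adjunctions}

\begin{proof}[Proof of Theorem \ref{thm:spectra}]
Let $f\colon Y\to X$ be an object of $\TSp/X$.
Apply Proposition \ref{prop:cones} to the diagram $Y\xrightarrow{f}X$, with $J$ consisting of its second vertex.
We obtain a $T$-modelled space $S$ and a morphism $g\colon S\to Y$, with $fg$ admissible, such that
\begin{equation}\label{eq:universal}
\ASp(Z,S)\longrightarrow\{\,h\colon Z\to Y\ ;\ fh\text{ is admissible}\,\},\qquad \bar h\mapsto g\bar h,
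\end{equation}
is bijective for all $Z\in\ASp$.
For an admissible $k\colon Z\to X$, this restricts to a bijection between the $\bar h$ with $fg\bar h=k$ and the $h$ with $fh=k$.
Hence $g$ is a universal arrow from the forgetful functor to $f$, and $\Spec(f):=fg$ defines the right adjoint.

For the diagram consisting of $Y$ alone, with $J=\varnothing$, Proposition \ref{prop:cones} represents the functor $Z\mapsto\TSp(Z,Y)$.
This gives the right adjoint of the inclusion.
When $Y=(*,A)$, that functor is $Z\mapsto\mathrm{Hom}(A,\Gamma(Z))$, so $\Gamma$ has a right adjoint as well.
\end{proof}

\begin{Rmk}
By uniqueness of adjoints, $S$ is isomorphic to the space constructed in \cite[\S4]{Ara}.
Its points and stalks can also be recognized directly, by putting $Z=(*,B)$ in \eqref{eq:universal}.
Every homomorphism $\beta\colon\OO_{Y,y}\to B$ with $B\models T$ and $\beta f^\flat_y$ admissible factors as
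\[ \OO_{Y,y}\xrightarrow{g^\flat_x}\OO_{S,x}\xrightarrow{\gamma}B \]
for exactly one pair of a point $x\in g^{-1}(y)$ and an admissible $\gamma$.
In the non-relative case, the condition on $\beta f^\flat_y$ is dropped.
This multi-universal property, as in \cite{Diers}, determines the family $(g^\flat_x)_{x\in g^{-1}(y)}$ up to isomorphism.
For a ring $A$ and the context of local rings, it characterizes the family $(A\to A_{\mathfrak p})_{\mathfrak p}$.
So the existence of localizations is a consequence of the proof rather than an ingredient.
\end{Rmk}

\section{Limits of Modelled Spaces}\label{sec:limits}

No further construction is needed for limits.

\begin{Thm}\label{thm:limits}
The category $\ASp$ has all small limits.
\end{Thm}
\begin{proof}
Let $D$ be a small diagram in $\ASp$, and let $J$ consist of all objects of its index category.
Then $F_{D,J}(Z)$ is the set of cones over $D$ in $\ASp$ with vertex $Z$.
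A representing object, which exists by Proposition \ref{prop:cones}, is a limit of $D$.
\end{proof}

Theorems \ref{thm:colimits} and \ref{thm:limits} apply in particular to the context $(T_0,T_0,\varnothing)$ and to the contexts of Example \ref{expl:rings}.

\begin{Cor}
The category $\TSp$ is complete and cocomplete for every cartesian theory $T_0$.
So are the category of locally ringed spaces and the category of ringed spaces with fields as stalks. \qed
\end{Cor}

\end{document}
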